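\documentclass[reqno,centertags,10pt]{amsart}
\usepackage{amssymb}
\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\bbD}{{\mathbb{D}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calQ}{{\mathcal Q}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\lb}{\label}
\newcommand{\f}{\frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
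\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Borg-type theorems for arbitrary multiplicity]{Borg-type theorems for arbitrary spectral multiplicity and the rigidity of periodic matrix potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all periodic Hermitian matrix potentials whose Lyapunov exponents force an ergodic potential to be periodic. They are the orthogonal sums of potentials of uniform maximal spectral multiplicity whose spectra are nested. Every other periodic potential, and so a generic one in matrix size at least two, is a uniform limit of ergodic potentials of infinite entropy with the same Lyapunov exponents at all complex energies. The corresponding Schr\"odinger operators are conjugate to the periodic one by exponentially local unitary operators. Rigidity is deduced from a Borg-type theorem which allows nonuniform multiplicity and Cantor spectra: the multiplicity function yields a sharp upper bound for the mean trace of the potential, and equality forces the potential to split.
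\end{abstract}

\maketitle

\section{Introduction}\lb{s1}

The aim of this paper is to find out how much of the rigidity of Hill's equation survives for matrix-valued potentials when no assumption is made on the spectral multiplicity. We begin with the scalar case. Borg \cite{Bo46} showed that a real periodic potential with spectrum $[e_0,\infty)$ equals $e_0$. By the work of Kotani \cite{Ko84} and of Sodin and Yuditskii \cite{SY95}, this is one instance of a general principle: an ergodic potential which has the Lyapunov exponent of a smooth periodic potential $q_0$ lies on the isospectral torus of $q_0$. In particular, it is periodic.

Now consider
\begin{equation}
H=-I_m\f{d^2}{dx^2}+Q(x), \quad Q=Q^*\in L^\infty(\bbR)^{m\times m}, \lb{1.1}
\end{equation}
in $L^2(\bbR)^m$. Despr\'es \cite{De95} and Clark, Gesztesy, Holden, and Levitan \cite{CGHL00} extended Borg's theorem to \eqref{1.1} when the whole spectrum has the maximal multiplicity $2m$. We call this \emph{uniform multiplicity}. The authors of \cite{CGHL00} observed that the assumption cannot simply be dropped, and proposed their result as a first step toward isospectral manifolds of matrix potentials. The finite-band results of \cite{BGMS03}, \cite{GS03} also assume uniform multiplicity. For $m\ge2$, however, a typical periodic potential does not have this property.

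Call an ergodic potential \emph{isospectral} to a periodic potential $Q_0$ if the two have the same Lyapunov exponents at every real energy. Call $Q_0$ \emph{nested} if, after conjugation by a constant unitary matrix,
\begin{equation}
Q_0=Q^{(1)}\oplus\dots\oplus Q^{(r)}, \quad
\sigma(H^{(1)})\subseteq\dots\subseteq\sigma(H^{(r)}), \lb{1.2}
\end{equation}
where each summand has uniform multiplicity. Scalar potentials and constant potentials are nested. Our principal result, Theorem~\ref{t5.5}, is the following alternative for an arbitrary bounded potential $Q_0$ of period $\omega$.

\smallskip
\noindent (I) \emph{If $Q_0$ is nested, every ergodic potential isospectral to $Q_0$ is nested and has period $\omega$.}

\smallskip
\noindent (II) \emph{If $Q_0$ is not nested, every uniform neighborhood of $Q_0$ contains a copy $\{Q_s\}$ of the full shift $[-1,1]^\bbZ$ such that
\begin{equation}
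H_s=W_sH_0W_s^*, \quad \|(W_s-I)(x,y)\|\le Ce^{-c|x-y|}, \lb{1.3}
\end{equation}
with $W_s$ unitary. Every ergodic law for $s$ produces an ergodic potential with the Lyapunov exponents of $Q_0$ at all complex energies.}

\smallskip
For $m\ge2$, case (II) occurs on an open dense set. The variables $s_n$ may be independent. Thus the unitary equivalence class, the density of states, and all Lyapunov exponents together cannot distinguish a generic periodic matrix potential from a random one.

Statement (I) rests on a Borg-type theorem in which periodicity plays no role. Let $E_1\subseteq\dots\subseteq E_m$ be homogeneous sets of the class in Definition~\ref{d2.3}; Cantor sets are allowed. Suppose that $Q$ is ergodic, with absolutely continuous spectrum of multiplicity at least $2\,\#\{j\mid\lambda\in E_j\}$ at a.e.\ $\lambda$. Theorem~\ref{t5.1} bounds the mean trace of $Q$ by
\begin{equation}
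\langle\tr Q\rangle\le a(E_1)+\dots+a(E_m), \lb{1.4}
\end{equation}
where $a(E)$ is a potential-theoretic constant with $a([c,\infty))=c$. The inequality itself is a consequence of the maximum principle. The main assertion is that equality holds only if $Q$ is an orthogonal sum of potentials of uniform multiplicity with spectra $E_j$. For half-lines this means that $Q$ is constant.

The content of the sections is as follows. Section~\ref{s2} collects what we need on ergodic operators and homogeneous sets. In Section~\ref{s3} we prove the splitting theorem behind the equality case of \eqref{1.4}. Normalized transfer matrices, taken along recurrence times, accumulate at a holomorphic idempotent, from which we build a projection that is independent of the energy and commutes with $Q$. In Section~\ref{s4} we construct the family \eqref{1.3} by a Darboux transformation of infinite rank. It is supported on an arc where two Floquet multipliers have equal modulus. In Section~\ref{s5} we show that such an arc exists exactly when $Q_0$ is not nested, and prove the main theorems.

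Earlier work without uniform multiplicity, such as \cite{Ca00}, \cite{CK06}, and the Borg-type theorems for block Jacobi matrices in \cite{KK09}, stays within the periodic class. In the scalar case, an inequality related to \eqref{1.4} is due to Deift and Simon \cite{DS83}. Ergodic scalar operators which have absolutely continuous spectrum but are not almost periodic were found in \cite{Av15}, \cite{DY16}, \cite{VY14}. By (I), no scalar Schr\"odinger example of this kind is isospectral to a periodic potential. The sources of our methods are discussed in Remarks~\ref{r3.2} and \ref{r4.4}.

\section{Ergodic Matrix-Valued Schr\"odinger Operators}\lb{s2}

Let $\calQ$ be the set of Hermitian $Q\in L^\infty(\bbR)^{m\times m}$ with $\|Q\|_\infty\le\beta$, where $\beta>0$ is arbitrary. It is compact and metrizable in the weak-$*$ topology. We write $\tau_xQ=Q(\dott+x)$.

\begin{hypothesis}\lb{h2.1}
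$Q$ is an ergodic potential, that is, a random element of $\calQ$ whose law is invariant and ergodic under the flow $\tau$.
\end{hypothesis}

Expectation is denoted by $\bbE$, and $\langle\tr Q\rangle=\bbE\int_0^1dx\,\tr Q(x)$. A periodic potential is regarded as ergodic by averaging over its translates. The linear span of the matrices $\int_a^bdx\,Q(x)$ is translation invariant, and hence almost surely constant. We call $Q$ \emph{irreducible} if only scalar matrices commute with this span. Every ergodic potential is an orthogonal sum of irreducible ones, with respect to a nonrandom decomposition of $\bbC^m$.

The transfer matrix $\Psi(z,x;Q)$ is defined by
\begin{equation}
\Psi'=\begin{pmatrix}0&I_m\\Q(x)-z&0\end{pmatrix}\Psi,\quad \Psi(z,0;Q)=I_{2m}. \lb{2.1}
\end{equation}
It is entire in $z$ and jointly continuous in $(z,x,Q)$. With $p(z)=\Re((-z)^{1/2})\ge0$, it satisfies
\begin{equation}
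\|\Psi(z,x;Q)\|\le C(1+|z|)^{1/2}e^{(p(z)+C)|x|}. \lb{2.2}
\end{equation}
Put
\begin{equation}
J=\begin{pmatrix}0&-I_m\\I_m&0\end{pmatrix},\quad B^\sharp(z)=J^{-1}B(\bar z)^*J. \lb{2.3}
\end{equation}
The involution $\sharp$ reverses products, and $\Psi^\sharp=\Psi^{-1}$.

For $z\in\bbC\backslash\bbR$, let $\psi_\pm(z,x)$ be the $m\times m$ solutions which are square integrable near $\pm\infty$ and equal $I_m$ at $x=0$. The Weyl--Titchmarsh matrices are $M_\pm(z;Q)=\psi_\pm'(z,0)$. Let $P_\pm(z;Q)$ be the complementary projections in $\bbC^{2m}$ onto the graphs of $M_\pm$, and let $R=P_--P_+$. A direct computation shows that $\f12RJ$ is the $2m\times2m$ Weyl--Titchmarsh matrix of $H$ in \cite[Sect.~2]{CGHL00}. Hence $RJ$ is a Herglotz matrix whose measure has support $\sigma(H)$. It depends continuously on $Q$, and
\begin{equation}
P_\pm^\sharp=P_\mp,\quad R(z;\tau_xQ)\Psi(z,x;Q)=\Psi(z,x;Q)R(z;Q). \lb{2.4}
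\end{equation}

The Lyapunov exponents $\gamma_1(z)\ge\dots\ge\gamma_{2m}(z)$ are given by the almost sure limits
\begin{equation}
L_k(z)=\gamma_1(z)+\dots+\gamma_k(z)=\lim_{\ell\to\infty}\ell^{-1}\ln\|{\wedge^k}\Psi(z,\ell;Q)\|. \lb{2.5}
\end{equation}
Each $L_k$ is subharmonic on $\bbC$ (cf.\ \cite{CS83}), and $0\le L_k\le kp+C$. For real $\lambda$ one has $\gamma_{2m+1-j}(\lambda)=-\gamma_j(\lambda)$.

\begin{theorem}[\cite{KS88}]\lb{t2.2}
Assume Hypothesis~\ref{h2.1}. Then the following hold almost surely. \\
$(i)$ For a.e.\ $\lambda\in\bbR$, the absolutely continuous part of $H$ has multiplicity $2\,\#\{j\le m\mid\gamma_j(\lambda)=0\}$ at $\lambda$. \\
$(ii)$ If $\gamma_1=0$ a.e.\ on a Borel set $E$, then $M_+(\lambda+i0)=M_-(\lambda+i0)^*$ a.e.\ on $E$, and hence
\begin{equation}
R(\lambda+i0;Q)=-R(\lambda-i0;Q)\ \text{ for a.e.\ }\lambda\in E. \lb{2.6}
\end{equation}
$(iii)$ The Riesz measure of $L_m$ is the density of states. In particular, $L_m$ is harmonic on $\bbC\backslash\sigma(H)$.
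\end{theorem}

The potentials in \cite{KS88} are real symmetric. The Hermitian case follows by applying the real case to $Q\oplus\overline Q$, which a constant unitary matrix conjugates to a real symmetric potential. By $(i)$, uniform multiplicity means that $\gamma_1=0$ a.e.\ on $\sigma(H)$.

For $z=-\kappa^2$ with $\kappa$ large, $\mp M_\pm$ lies between $(\kappa^2-\beta)^{1/2}$ and $(\kappa^2+\beta)^{1/2}$. Therefore $\psi_-'=(\kappa+V)\psi_-$, where $V(x)=M_-(-\kappa^2;\tau_xQ)-\kappa$ satisfies
\begin{equation}
V'+2\kappa V+V^2=Q,\quad V=O(\kappa^{-1})\ \text{ uniformly in }x. \lb{2.7}
\end{equation}
Thus $\psi_\pm(-\kappa^2,x)=e^{\mp\kappa x}(I_m+O(\kappa^{-1}))$ for fixed $x$. Since $L_m(-\kappa^2)$ is the growth rate of $\det\psi_-$, averaging the trace of \eqref{2.7} gives
\begin{equation}
L_m(-\kappa^2)=m\kappa+\f{\langle\tr Q\rangle}{2\kappa}+O(\kappa^{-3}). \lb{2.8}
\end{equation}

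Next we describe the spectral sets to be used.

\begin{definition}\lb{d2.3}
A nonempty closed set $E\subset\bbR$, bounded from below, is \emph{admissible} if the following two conditions hold. \\
$(i)$ $E$ is homogeneous: there is an $\eta>0$ with $|E\cap(\lambda-t,\lambda+t)|\ge\eta t$ for all $\lambda\in E$ and $t>0$. \\
$(ii)$ There is a continuous function $\fm_E$ on $\bbC$ which vanishes on $E$, is positive and harmonic on $\bbC\backslash E$, and satisfies $\fm_E(-\kappa^2)/\kappa\to1$ as $\kappa\to\infty$.
\end{definition}

Finite-band sets and the homogeneous sets of finite total gap length in \cite{SY95} are admissible. The function $\fm_E$ is the Martin function of $\bbC\backslash E$ at infinity. Every nonnegative harmonic function on $\bbC\backslash E$ which vanishes continuously on $E$ is a multiple of it (see \cite{Be80}, \cite{EL25}).

Let $e=\min E$ and $w=(e-z)^{1/2}$. In the half-plane $\Re(w)>0$, the function $\fm_E$ is $\Re(w)$ plus the Poisson integral of a nonnegative measure. Consequently,
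\begin{equation}
\fm_E\ge p-C,\quad\text{and}\quad a(E)=\lim_{\kappa\to\infty}2\kappa\big(\fm_E(-\kappa^2)-\kappa\big)\in(-\infty,\infty]\ \text{ exists.} \lb{2.9}
\end{equation}

\begin{lemma}\lb{l2.4}
Assume Hypothesis~\ref{h2.1}. Let $k\le m$, let $E_1\subseteq\dots\subseteq E_k$ be admissible, and suppose that $\gamma_j=0$ a.e.\ on $E_j$ for $j\le k$. Then
\begin{equation}
L_k\le\fm_{E_1}+\dots+\fm_{E_k}\ \text{ on }\bbC. \lb{2.10}
\end{equation}
Equality at one point of $\bbC\backslash E_k$ implies equality on $\bbC$.
\end{lemma}
\begin{proof}
We use induction on $k$, with $L_0=0$. Since $L_k=L_{k-1}$ a.e.\ on $E_k$, \eqref{2.10} holds a.e.\ on $E_k$. By homogeneity and Wiener's criterion \cite{Ra95}, a subset of full measure in $E_k$ is nonthin at every point of $E_k$. Hence \eqref{2.10} holds everywhere on $E_k$. The left side minus the right side is subharmonic on $\bbC\backslash E_k$, and bounded above by \eqref{2.9}. The maximum principle gives \eqref{2.10}, and shows that equality at one point of $\bbC\backslash E_k$ spreads to that whole domain. Finally, subharmonic functions which agree a.e.\ in $\bbC$ agree everywhere.
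\end{proof}

We close this section with the function theory of $\bbC\backslash E$ for admissible $E$. Fix $z_*<\min E$ and a universal covering map $\fz\colon\bbD\to\bbC\backslash E$ with $\fz(0)=z_*$. Functions on $\bbC\backslash E$ are identified with their lifts to $\bbD$, and such lifts are called \emph{single-valued}. The substitution $t=(z-z_*)^{-1}$ takes $E\cup\{\infty\}$ to a compact homogeneous set. It takes the finite measure $d\mu=(\lambda-z_*)^{-2}d\lambda$ on $E$ to Lebesgue measure. We use the following facts from \cite{SY97} (see also \cite[Sects.~1, 2]{Yu11}).

\smallskip
\noindent (F1) The boundary values of $\fz$ carry normalized arc length to harmonic measure $h\,d\mu$. Here $h>0$ a.e.\ on $E$, and $\int_Ed\mu\,h|\ln h|<\infty$ (Widom's condition). The boundary values on $\partial\bbD$ of a single-valued function $f$ of Smirnov class correspond, up to null sets, to the values $f(\lambda\pm i0)$ on the two banks of $E$.

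\smallskip
\noindent (F2) (Direct Cauchy theorem.) Let $f$ be single-valued and of Smirnov class, vanish at $t=\infty$, and be integrable with respect to $dt$ on both banks. Then the residue of $f$ at $t=\infty$ is given by the contour integral of $f\,dt/(2\pi i)$ over the two banks.

\smallskip
The function $\fz$ is of Smirnov class. Indeed, the sum of $\ln|z-z_*|$ and the Green function with pole at $z_*$ is a harmonic majorant of $\ln|z-z_*|$. Its singular part is a multiple of $\fm_E$ of logarithmic growth, and so is zero.

Let $O$ be an outer function with $|O|=1/(h\circ\fz)$ on $\partial\bbD$. Let $\calE$ be the space of $2m\times2m$ matrix functions $B$ with $OB\in H^1(\bbD)$, normed by $\|B\|_\calE=\|OB\|_{H^1}$. Closed balls of $\calE$ are compact under locally uniform convergence. If $B$ is of Smirnov class and $\|B\|\le f\circ\fz$ a.e.\ on $\partial\bbD$, then $\|B\|_\calE\le\int_Ed\mu\,f$.

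\begin{lemma}\lb{l2.5}
If $B\in\calE$ is single-valued and $B(\lambda+i0)=B(\lambda-i0)$ a.e.\ on $E$, then $B$ is constant.
\end{lemma}
\begin{proof}
Regard $B$ as a function of $t$, and apply (F2) to $(B(t)-B(t_0))/(t-t_0)$. The contributions of the two banks cancel, so $B(t_0)=B(\infty)$.
\end{proof}

\section{A Splitting Theorem}\lb{s3}

For admissible $E$, let $\Theta_E$ be the holomorphic function on $\bbD$ with real part $\fm_E\circ\fz$ and $\Theta_E(0)\in\bbR$. If $\gamma_1=0$ a.e.\ on $E$, then $\gamma_1\le\fm_E$ by Lemma~\ref{l2.4}. In this section we show that equality makes $Q$ split off a summand with spectrum exactly $E$. It suffices to treat irreducible potentials.

\begin{theorem}\lb{t3.1}
In addition to Hypothesis~\ref{h2.1}, suppose that $Q$ is irreducible. Let $E$ be admissible, and assume that $\gamma_1=0$ a.e.\ on $E$ and $\gamma_1(z_0)=\fm_E(z_0)$ for some $z_0\in\bbC\backslash E$. Then
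\begin{equation}
\sigma(H)=E\ \text{ almost surely},\qquad\gamma_1=\dots=\gamma_m=\fm_E\ \text{ on }\bbC. \lb{3.1}
\end{equation}
If, moreover, $e^{\omega\Theta_E}$ is single-valued for some $\omega>0$, then almost surely $Q$ has period $\omega$ and
\begin{equation}
\psi_-(z,\omega)=e^{\omega\Theta_E(z)}I_m. \lb{3.2}
\end{equation}
\end{theorem}

\begin{proof}
Write $\Theta=\Theta_E$. Let $\calX$ be the set of all $Q\in\calQ$ which satisfy \eqref{2.6}. It has full measure by Theorem~\ref{t2.2}, and it is translation invariant by \eqref{2.4}. On $\bbD$ define
\begin{equation}
B_\ell(Q)=e^{-\ell\Theta}\Psi(\fz,\ell;Q),\quad\text{so that}\quad B_{\ell+x}(Q)=B_\ell(\tau_xQ)B_x(Q). \lb{3.3}
\end{equation}

\emph{Step 1. An upper bound.} For $Q\in\calX$ and a.e.\ $\lambda\in E$, put $\Sigma(\lambda;Q)=-iR(\lambda+i0;Q)J$. By \eqref{2.6}, this is the imaginary part of the boundary value of the Herglotz matrix $RJ$. Hence $\Sigma\ge0$, and
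\begin{equation}
\int_Ed\mu\,\|\Sigma(\dott;Q)\|\le C\|R(i;Q)\|\le C_1, \lb{3.4}
\end{equation}
with $C_1$ independent of $Q$ by compactness of $\calQ$. The identity $R^2=I_{2m}$ gives $\Sigma^{-1}=J^{-1}\Sigma J$. So $\Sigma>0$ and $\|\Sigma^{-1}\|=\|\Sigma\|\ge1$. By \eqref{2.4},
\begin{equation}
\Sigma(\lambda;\tau_\ell Q)=\Psi(\lambda,\ell;Q)\Sigma(\lambda;Q)\Psi(\lambda,\ell;Q)^*. \lb{3.5}
\end{equation}
Thus $\Sigma(\tau_\ell Q)^{-1/2}B_\ell(Q)\Sigma(Q)^{1/2}$ is unitary a.e.\ on $\partial\bbD$. In particular, $\|B_\ell(Q)\|^2\le\|\Sigma(\tau_\ell Q)\|\,\|\Sigma(Q)\|$ there.

For $\ell\ge0$, \eqref{2.2} and \eqref{2.9} give $\|B_\ell(Q)\|\le C_\ell(1+|\fz|)^{1/2}$ on $\bbD$. Hence $B_\ell(Q)$ is of Smirnov class. By \eqref{3.4} and the Cauchy--Schwarz inequality,
\begin{equation}
\|B_\ell(Q)\|_\calE\le C_1,\quad \ell\ge0,\ Q\in\calX. \lb{3.6}
\end{equation}

\emph{Step 2. A lower bound.} Choose $\zeta_0$ with $\fz(\zeta_0)=z_0$, and put $b_\ell(Q)=\|B_\ell(Q)(\zeta_0)\|$. By \eqref{3.6}, $b_\ell\le C_2$ on $\calX$ for all $\ell\ge0$. We claim that almost surely
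\begin{equation}
b_\ell(Q)\ge(2C_2)^{-1}\ \text{ for all }\ell\ge0. \lb{3.7}
\end{equation}
Otherwise the event $b_{\ell_0}<(2C_2)^{-1}$ has positive probability for some rational $\ell_0>0$. By the ergodic theorem, for a.e.\ $Q$ and all large $\ell$, the interval $[0,\ell]$ then contains at least $c\ell$ disjoint intervals $[x,x+\ell_0]$ with $b_{\ell_0}(\tau_xQ)<(2C_2)^{-1}$, where $c>0$. Using \eqref{3.3}, and the bound $C_2$ on the complementary intervals, we get $b_\ell(Q)\le C_22^{-c\ell}$. This contradicts $\gamma_1(z_0)=\fm_E(z_0)$.

\emph{Step 3. An idempotent.} Say that $Q_n\to Q$ \emph{finely} in $\calX$ if $Q_n\to Q$ in $\calQ$ and $\Sigma(\dott;Q_n)\to\Sigma(\dott;Q)$ in $\mu$-measure. This topology is separable and metrizable. Its open sets are Borel sets of $\calQ$, because $Q\mapsto\Sigma(\dott;Q)$ is a pointwise limit of continuous maps. By \eqref{3.5}, each $\tau_\ell$ is finely continuous. Poincar\'e's theorem shows that a.e.\ $Q$ is recurrent for this topology. Fix a recurrent $Q\in\calX$ which satisfies \eqref{3.7}, satisfies \eqref{2.5} at $z_0$, and commutes only with scalar matrices.

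Let $\calS$ be the set of all locally uniform limits
\begin{equation}
\lim_{n\to\infty}c_nB_{\ell_n}(Q),\quad\text{where }|c_n|=1,\ \ \ell_n\to\infty,\ \ \tau_{\ell_n}Q\to Q\text{ finely}. \lb{3.8}
\end{equation}
By \eqref{3.6} and a diagonal argument, $\calS$ is a nonempty subset of $\calE$, compact under locally uniform convergence. By \eqref{3.7}, $0\notin\calS$.

Let $B,\tilde B\in\calS$ arise from $(c_n,\ell_n)$ and $(\tilde c_k,\tilde\ell_k)$. For fixed $n$ and $k\to\infty$,
\[
c_n\tilde c_kB_{\ell_n+\tilde\ell_k}(Q)\to c_nB_{\ell_n}(Q)\tilde B,\qquad\tau_{\ell_n+\tilde\ell_k}Q\to\tau_{\ell_n}Q\ \text{ finely}.
\]
Another diagonal argument gives $B\tilde B\in\calS$. So $\calS$ is a compact topological semigroup, and it contains an idempotent $\Pi_+\ne0$ \cite{Nu52}. From now on, $(c_n,\ell_n)$ is a sequence as in \eqref{3.8} with limit $\Pi_+$.

A deck transformation multiplies each $B_\ell(Q)$, and hence $\Pi_+$, by a unimodular constant. The result is again a nonzero idempotent, so this constant is $1$ for $\Pi_+$. Thus $\Pi_+$ is single-valued. By \eqref{2.4}, it commutes with $R(z;Q)$. For nonreal $z$, both $\psi_+$ and $\psi_+'$ are bounded on $[0,\infty)$, while $\fm_E(z)>0$. Therefore
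\begin{equation}
\Pi_+P_+=P_+\Pi_+=0. \lb{3.9}
\end{equation}

\emph{Step 4. Boundary values of $\Pi_+$.} After passing to a subsequence, $\Sigma(\tau_{\ell_n}Q)\to\Sigma=\Sigma(Q)$ a.e. For nonzero $u,v\in\bbC^{2m}$, put
\[
f_n=c_nO\,u^*B_{\ell_n}(Q)v,\qquad g=|O|\,\|\Sigma^{1/2}u\|\,\|\Sigma^{-1/2}v\|.
\]
By Step~1, $\limsup|f_n|\le g$ a.e.\ on $\partial\bbD$. Also $\ln g$ is integrable, by (F1) and \eqref{3.4}. Since $(f_n)$ is bounded in $H^1$, the functions $\ln^+(|f_n|/g)$ are uniformly integrable, and so tend to zero in $L^1$.

Passing to the limit in the Poisson inequality for $\ln|f_n|$, we find that $\ln|O\,u^*\Pi_+v|$ is at most the Poisson integral of $\ln g$. Hence $|O\,u^*\Pi_+v|\le g$ a.e.\ on $\partial\bbD$. Letting $u,v$ run through a countable dense set shows that $\Sigma^{-1/2}\Pi_+\Sigma^{1/2}$ is a contraction a.e.

A contractive idempotent is Hermitian. So $\Pi_+\Sigma=\Sigma\Pi_+^*$ a.e.\ on both banks of $E$. In addition, $\Pi_+(\lambda\pm i0)$ commutes with $R(\lambda\pm i0)=\pm i\Sigma J^{-1}$. Together these give $\Pi_+^*J^{-1}=J^{-1}\Pi_+$ on both banks, that is,
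\begin{equation}
\Pi_+^\sharp(\lambda\mp i0)=\Pi_+(\lambda\pm i0)\ \text{ for a.e.\ }\lambda\in E. \lb{3.10}
\end{equation}

\emph{Step 5. Independence of the energy.} For $x\in\bbR$ define
\[
\Pi(z,x)=\Psi(z,x;Q)\big(\Pi_+(z)+\Pi_+^\sharp(z)\big)\Psi(z,x;Q)^{-1}.
\]
By \eqref{3.3}, $\Psi\Pi_+\Psi^{-1}=\lim c_nB_{\ell_n}(\tau_xQ)$, which lies in $\calE$ by \eqref{3.6}. The term $\Psi\Pi_+^\sharp\Psi^{-1}$ is its image under $\sharp$, and so also lies in $\calE$. By \eqref{3.10} and Lemma~\ref{l2.5}, $\Pi(z,x)=\Pi(x)$ is independent of $z$.

Now $\Pi'$ is the commutator of the coefficient matrix in \eqref{2.1} with $\Pi$. Comparing the coefficients of $z$ gives
\[
\Pi(x)=\begin{pmatrix}P(x)&0\\ \tilde P(x)&P(x)\end{pmatrix}.
\]
The remaining terms give $P'=\tilde P=-\tilde P$ and $\tilde P'=QP-PQ$. Hence $\tilde P=0$, and $P$ is a constant matrix commuting with $Q$. So $\Pi=cI_{2m}$ for some $c\in\bbC$. By \eqref{2.4} and \eqref{3.9}, $\Pi_+^\sharp P_-=(P_+\Pi_+)^\sharp=0$, and thus $\Pi_+=\Pi P_-=cP_-$. Since $\Pi_+$ is a nonzero idempotent,
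\begin{equation}
\Pi_+=P_-. \lb{3.11}
\end{equation}

It follows that $RJ=(2\Pi_+-I_{2m})J$ is holomorphic on $\bbC\backslash E$, so that $\sigma(H)\subseteq E$. Equality holds because $\Sigma>0$ a.e.\ on the homogeneous set $E$. Next, $\Pi_+$ has trace $m$, and hence rank $m$, everywhere. So $\|{\wedge^m}B_{\ell_n}(Q)(\zeta_0)\|$ has a positive limit, which means that $L_m(z_0)=m\,\fm_E(z_0)$. Lemma~\ref{l2.4} gives $L_m=m\,\fm_E$ and $\gamma_1\le\fm_E$ on $\bbC$. This proves \eqref{3.1}.

\emph{Step 6. Periodicity.} Suppose that $e^{\omega\Theta}$ is single-valued. It is positive on $(-\infty,\min E)$. Its boundary values on the two banks of $E$ are therefore unimodular and mutually reciprocal. Consider
\[
U=\Psi(\dott,\omega;Q)\big(e^{-\omega\Theta}P_-+e^{\omega\Theta}P_+\big).
\]
By \eqref{3.3} and \eqref{3.11},
\[
U=\lim_{n\to\infty}c_nB_{\ell_n+\omega}(Q)+\Big(\lim_{n\to\infty}c_nB_{\ell_n-\omega}(\tau_\omega Q)\Big)^\sharp\in\calE.
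\]
By \eqref{2.6}, $P_\pm(\lambda-i0)=P_\mp(\lambda+i0)$. So $U$ takes the same values on both banks, and is constant by Lemma~\ref{l2.5}. Applying $U$ to the graph of $M_-$ gives
\[
U_{1,1}+U_{1,2}M_-(z;Q)=e^{-\omega\Theta(z)}\psi_-(z,\omega).
\]
As $z=-\kappa^2\to-\infty$, the right side tends to $I_m$, by \eqref{2.7}, \eqref{2.8}, and \eqref{3.1}. Hence $U_{1,2}=0$ and $U_{1,1}=I_m$, which is \eqref{3.2}.

By Fubini's theorem, almost surely \eqref{3.2} holds for $\tau_xQ$ for a.e.\ $x$. Thus $\psi_-(z,x+\omega)=e^{\omega\Theta(z)}\psi_-(z,x)$, and $Q=z+\psi_-''\psi_-^{-1}$ has period $\omega$.
\end{proof}

\begin{remark}\lb{r3.2}
The use of the direct Cauchy theorem for reflectionless operators is due to Sodin and Yuditskii \cite{SY95}, \cite{SY97}. Obtaining an invariant subspace from an idempotent in a compact semigroup of limits is familiar from the Jacobs--de~Leeuw--Glicksberg decomposition \cite{LG61}. Here the semigroup consists of holomorphic functions of the energy, which is what makes Step~5 possible.
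\end{remark}

\section{Isospectral Deformations}\lb{s4}

We now turn to periodic potentials.

\begin{hypothesis}\lb{h4.1}
$Q_0=Q_0^*\in L^\infty(\bbR)^{m\times m}$ has period $\omega>0$, and $H_0$ is the associated operator \eqref{1.1}.
\end{hypothesis}

The \emph{multipliers} are the eigenvalues of the monodromy matrix $\Phi(z)=\Psi(z,\omega;Q_0)$. Their moduli are the numbers $e^{\omega\gamma_j(z)}$, so the exponents are continuous. Outside a discrete set, the distinct multipliers are locally given by holomorphic functions, which we call branches. Since $\Phi^\sharp=\Phi^{-1}$, the function $1/\overline{\rho(\bar z)}$ is a branch whenever $\rho(z)$ is.

\begin{definition}\lb{d4.2}
$Q_0$ has a \emph{crossing} if there are branches $\rho_1,\rho_2$ near a point $z_0\in\bbC$ such that $\rho_1/\rho_2$ is nonconstant and $|\rho_1(z_0)|=|\rho_2(z_0)|\ne1$.
\end{definition}

\begin{theorem}\lb{t4.3}
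Assume Hypothesis~\ref{h4.1} and suppose that $Q_0$ has a crossing. Then there are $N\in\bbN$ and $c>0$ such that, for every $\delta>0$, there is a family of Hermitian potentials $Q_s$, $s\in[-1,1]^\bbZ$, with the following properties. \\
$(i)$ $\|Q_s-Q_0\|_\infty\le\delta$. The map $s\mapsto Q_s$ is injective, and continuous from the product topology to that of locally uniform convergence. It takes the shift $(s_n)\mapsto(s_{n+1})$ to $\tau_{N\omega}$. \\
$(ii)$ The operator with potential $Q_s$ is $H_s=W_sH_0W_s^*$. Here $W_s$ is unitary, and $W_s-I$ has an integral kernel bounded by $\delta e^{-c|x-y|}$. \\
$(iii)$ Let $s$ have a shift-ergodic law $\nu$ of entropy $h(\nu)$, and let $t$ be independent of $s$ and uniform on $[0,N\omega)$. Then $\tau_tQ_s$ is an ergodic potential of entropy $h(\nu)/(N\omega)$. It has the same Lyapunov exponents as $Q_0$ at every $z\in\bbC$.
\end{theorem}

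\begin{proof}
\emph{Step 1. The data.} By the symmetry of the multipliers, we may assume that $|\rho_1(z_0)|=|\rho_2(z_0)|<1$. Near $z_0$, choose a holomorphic right eigenvector of $\Phi$ for $\rho_1$ and a holomorphic left eigenvector for $\rho_2$, neither identically zero. They give a column $u(z,x)$ and a row $w(z,x)$ with
\begin{align*}
-u''+Q_0u&=zu, & u(z,x+\omega)&=\rho_1(z)u(z,x),\\
-w''+wQ_0&=zw, & w(z,x+\omega)&=\rho_2(z)^{-1}w(z,x).
\end{align*}
Move $z_0$ slightly along the curve $|\rho_1|=|\rho_2|$, so that at $z_0$ both solutions are nontrivial, $\rho_1\ne\rho_2$, and $d(\rho_1/\rho_2)/dz\ne0$. An arc of this curve then has an analytic parametrization $z(\theta)$ with
\begin{equation}
\rho_1(z(\theta))/\rho_2(z(\theta))=e^{i\theta},\quad\theta\in\calI. \lb{4.1}
\end{equation}
Here $\calI$ is a short interval centered at $\theta_0$, with $z(\theta_0)=z_0$ and $e^{i\theta_0}\ne1$. Write $u_\theta=u(z(\theta),\dott)$ and $w_\theta=w(z(\theta),\dott)$.

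Let $\calH$ be the orthogonal sum of two copies of the Sobolev space $H^{2,2}(\calI)$, with coordinate projections $p_1,p_2$. Its scalar product is linear in the second variable. Define $F(x)\colon\bbC^m\to\calH$ and multiplication operators $A,D$ on $\calH$ by
\[
F(x)v=(u_\theta(x)^*v,\,w_\theta(x)v),\quad A=\overline{z(\theta)}\oplus z(\theta),\quad D=\overline{\rho_1(z(\theta))}\oplus\rho_2(z(\theta))^{-1}.
\]
Then, for some $c>0$,
\begin{gather}
F''=FQ_0-AF,\qquad F(x+\omega)=DF(x), \lb{4.2}\\
\|D^np_1\|+\|D^{-n}p_2\|\le Ce^{-cn\omega},\quad n\ge0. \lb{4.3}
\end{gather}

Consider the map $\calD\colon T\mapsto DTD^*$ on the bounded operators in $\calH$. Its spectrum lies in $\{\alpha\bar\alpha'\mid\alpha,\alpha'\in\sigma(D)\}$. Each of these products has modulus different from $1$ or is close to $e^{\pm i\theta_0}$. So $\calD-1$ is invertible if $\calI$ is short enough. Put
\[
K(x)=(\calD-1)^{-1}\int_x^{x+\omega}dy\,F(y)F(y)^*.
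\]
Then $K=K^*$, $K(x+\omega)=DK(x)D^*$, and
\begin{equation}
K'=FF^*,\qquad AK-KA^*=F(F')^*-F'F^*. \lb{4.4}
\end{equation}
For the last identity, note that the difference of its two sides is constant by \eqref{4.2}. It is therefore fixed by $\calD$, and so vanishes.

For $g\in C_0^\infty(\calI)$, define a bounded self-adjoint operator $G[g]$ by
\[
(f,G[g]\tilde f)_\calH=\int_\calI d\theta\,\big(g\,\overline{f_1}\tilde f_2+\bar g\,\overline{f_2}\tilde f_1\big).
\]
From the definitions and \eqref{4.1},
\begin{equation}
A^*G[g]=G[g]A,\qquad D^*G[g]D=G[e^{i\theta}g]. \lb{4.5}
\end{equation}
Two integrations by parts give $\|G[e^{ik\theta}g]\|\le C_g(1+|k|)^{-2}$ for $k\in\bbZ$.

Choose $\chi\in C_0^\infty(\calI)$ such that
\begin{equation}
b(x)=F(x)^*G[\chi]F(x)=2\Re\int_\calI d\theta\,\chi(\theta)u_\theta(x)w_\theta(x) \lb{4.6}
\end{equation}
is not identically zero, where $\Re$ denotes the Hermitian part. This is possible since $u_{\theta_0}w_{\theta_0}\not\equiv0$: either a narrow bump at $\theta_0$ or $i$ times that bump will do. With $N$ and $\varepsilon>0$ to be chosen, put
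\begin{equation}
G_k=\varepsilon\sum_{n\in\bbZ}s_nG[e^{i(k-nN)\theta}\chi],\qquad G=G_0. \lb{4.7}
\end{equation}
Then $G_k=(D^*)^kGD^k$, and $\|G_k\|\le C\varepsilon$ uniformly in $k$, $N$, and $s$.

For $x_0\in[0,\omega]$ one has $I+K(x_0+k\omega)G=D^k(I+K(x_0)G_k)D^{-k}$. For small $\varepsilon$, the self-adjoint operator $X(x)=G(I+K(x)G)^{-1}$ is therefore defined for all $x\in\bbR$, and
\begin{equation}
X(x_0+k\omega)=(D^*)^{-k}G_k(I+K(x_0)G_k)^{-1}D^{-k}. \lb{4.8}
\end{equation}
We set
\begin{equation}
Y=F^*X,\qquad Z=F^*XF,\qquad Q_s=Q_0-2Z'. \lb{4.9}
\end{equation}

\emph{Step 2. The Darboux identities.} From \eqref{4.4} and \eqref{4.5},
\begin{equation}
X'=-XFF^*X,\qquad XA-A^*X=X\big(F(F')^*-F'F^*\big)X. \lb{4.10}
\end{equation}
To check the second identity, multiply it by $I+GK$ on the left and by $I+KG$ on the right. The first identity gives
\begin{equation}
Y'=(F')^*X-ZY,\qquad Z'=(F')^*XF+F^*XF'-Z^2. \lb{4.11}
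\end{equation}
The second gives $F^*A^*X=YA-Z(F')^*X+F^*XF'Y$. Consequently,
\begin{align*}
Y''&=Q_0Y-F^*A^*X-(F')^*XFY-Z'Y-Z(F')^*X+Z^2Y\\
&=(Q_0-2Z')Y-YA.
\end{align*}
Now let $\psi$ be $\bbC^m$-valued, and let $a$ be $\calH$-valued with $a'=F\psi$. Put $\tilde\psi=\psi-Ya$. Then $\tilde\psi''=\psi''-Y''a-Y'F\psi-Z'\psi-Z\psi'$. Using the formula for $Y''$ and $Z'=Y'F+YF'$, we obtain
\begin{equation}
-\tilde\psi''+Q_s\tilde\psi=(-\psi''+Q_0\psi)-Y(Aa-F\psi'+F'\psi). \lb{4.12}
\end{equation}

\emph{Step 3. Proof of $(i)$.} By \eqref{4.2}, \eqref{4.8}, and \eqref{4.11}, $Z'(x_0+k\omega)$ is a function of $x_0$ and $G_k$ alone. It is analytic in $G_k$ on a fixed ball, with bounds uniform in $x_0\in[0,\omega]$, and it vanishes at $G_k=0$. Together with \eqref{4.7}, this gives $\|Q_s-Q_0\|_\infty\le C\varepsilon$, the continuity in $s$, and the relation with the shift. Separating the term linear in $G_k$, we also get
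\begin{equation}
\Big\|Q_s-Q_{\tilde s}+2\varepsilon\sum_{n\in\bbZ}(s_n-\tilde s_n)\,b'(\dott-nN\omega)\Big\|_\infty\le C\varepsilon^2\|s-\tilde s\|_\infty, \lb{4.13}
\end{equation}
where the function inside the norm is continuous.

Both $b$ and $b'$ are $O((1+|x|)^{-2})$. Since $b\not\equiv0$, there is an $x_1$ with $b'(x_1)\ne0$. Choose $N$ so that $\sum_{n\ne0}\|b'(x_1+nN\omega)\|\le\f12\|b'(x_1)\|$. Evaluating \eqref{4.13} at the points $x_1+nN\omega$ gives
\[
\|Q_s-Q_{\tilde s}\|_\infty\ge\big(\varepsilon\|b'(x_1)\|-C\varepsilon^2\big)\|s-\tilde s\|_\infty.
\]
For small $\varepsilon$ this proves injectivity.

\emph{Step 4. Proof of $(ii)$.} For compactly supported $\psi\in L^2(\bbR)^m$, put
\[
(S\psi)(x)=\int_{-\infty}^xdy\,p_2F(y)\psi(y)-\int_x^\infty dy\,p_1F(y)\psi(y),\qquad W_s\psi=\psi-YS\psi.
\]
By \eqref{4.8}, $\|Y(x_0+k\omega)D^k\|\le C\varepsilon$. So \eqref{4.2} and \eqref{4.3} bound the kernel of $W_s-I$ by $C\varepsilon e^{-c|x-y|}$. For small $\varepsilon$, $W_s$ therefore extends to a bounded invertible operator. By \eqref{4.10},
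\[
\|(W_s\psi)(x)\|^2=\|\psi(x)\|^2-\f{d}{dx}(S\psi,XS\psi)_\calH.
\]
Near $+\infty$, $S\psi$ is a constant vector in the range of $p_2$. Near $-\infty$, it is a constant vector in the range of $p_1$. By \eqref{4.3} and \eqref{4.8}, $(S\psi,XS\psi)_\calH$ tends to zero at both ends. So $W_s$ is isometric, and hence unitary.

For $\psi\in C_0^\infty(\bbR)^m$, integration by parts gives $SH_0\psi=AS\psi-F\psi'+F'\psi$. Then \eqref{4.12} with $a=S\psi$ reads $H_sW_s\psi=W_sH_0\psi$. Since these $\psi$ form a core for $H_0$, we get $H_s=W_sH_0W_s^*$.

\emph{Step 5. Proof of $(iii)$.} Let $z\notin\sigma(A)$ and $-\psi''+Q_0\psi=z\psi$. By \eqref{4.2}, the function $a=(A-z)^{-1}(F\psi'-F'\psi)$ satisfies $a'=F\psi$. By \eqref{4.12}, $\tilde\psi=\psi-Ya$ solves $-\tilde\psi''+Q_s\tilde\psi=z\tilde\psi$. Moreover, $\tilde\psi'=\psi'-(F')^*Xa-Z\tilde\psi$. Thus
\[
(\tilde\psi,\tilde\psi')^t=T(z,x)(\psi,\psi')^t
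\]
for a $2m\times2m$ matrix $T$. Since $A$ commutes with $D$, \eqref{4.8} shows that $T(z,\dott)$ is bounded on $\bbR$.

Let $\phi$, $\hat a$, $\tilde\phi$ be objects of the same kind at $\bar z$. Expanding the Wronskian and using \eqref{4.10}, we find
\begin{align*}
&\big(\tilde\phi^*\tilde\psi'-(\tilde\phi')^*\tilde\psi\big)-\big(\phi^*\psi'-(\phi')^*\psi\big)\\
&\qquad=\big(\hat a,\big[(A^*-z)X-X(A-z)+X(F(F')^*-F'F^*)X\big]a\big)_\calH=0.
\end{align*}
Hence $T^{-1}=T^\sharp$, which is also bounded in $x$. So the transfer matrices of $Q_s$ and $Q_0$ are boundedly conjugate at every $z\notin\sigma(A)$.

The potential $\tau_tQ_s$ is a factor of the suspension flow over $\nu$ with constant roof $N\omega$, and so is ergodic. Its functions $L_k$ agree with those of $Q_0$ off $\sigma(A)$. This set is a union of two arcs and has area zero. By subharmonicity, the functions $L_k$ agree everywhere.

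Finally, by $(i)$, the suspension flow is generated by the potential together with the circle coordinate $t$. The latter has zero entropy. So the potential has the entropy of the suspension, which is $h(\nu)/(N\omega)$.
\end{proof}

\begin{remark}\lb{r4.4}
The algebra of Step~2 is that of the binary Darboux transformation, or double commutation method \cite{GT96}, in the operator form of A.~Sakhnovich \cite{Sa10}. Continuous superpositions for scalar potentials appear in \cite{DZZ16} and \cite{Ry22}, where they add or remove spectrum. Finite-rank transformations at complex double points are the standard source of homoclinic orbits for focusing integrable equations \cite{EFM90}. In the construction above, \eqref{4.1} makes translation act on $G$ by unimodular factors. This allows an arbitrary bounded sequence $s$ as a parameter.
\end{remark}

\section{Borg-Type Theorems}\lb{s5}

We first treat general ergodic potentials.

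\begin{theorem}\lb{t5.1}
Assume Hypothesis~\ref{h2.1}, and let $E_1\subseteq\dots\subseteq E_m$ be admissible. Suppose that the absolutely continuous part of $H$ has multiplicity at least $2\,\#\{j\mid\lambda\in E_j\}$ at a.e.\ $\lambda\in\bbR$. Then
\begin{equation}
L_m\le\sum_{j=1}^m\fm_{E_j}\ \text{ on }\bbC,\qquad\langle\tr Q\rangle\le\sum_{j=1}^ma(E_j). \lb{5.1}
\end{equation}
Moreover, the following conditions are equivalent. \\
$(i)$ The second inequality in \eqref{5.1} is an equality. \\
$(ii)$ The first inequality in \eqref{5.1} is an equality at some point of $\bbC\backslash E_m$. \\
$(iii)$ After conjugation by a constant nonrandom unitary matrix, $Q$ is an orthogonal sum of potentials of uniform multiplicity. Their spectra, each repeated according to the size of the summand, are $E_1,\dots,E_m$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t2.2}, $\gamma_j=0$ a.e.\ on $E_j$. Lemma~\ref{l2.4} shows that $d_k=\sum_{j\le k}\fm_{E_j}-L_k$ is nonnegative for every $k$. With \eqref{2.8} and \eqref{2.9}, this gives \eqref{5.1}. Condition $(ii)$ is equivalent to $d_m\equiv0$, which implies $(i)$.

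Assume $(i)$. As a function of $w=(\min E_m-z)^{1/2}$, $d_m$ is nonnegative and superharmonic for $\Re(w)>0$, and it is $o(1/w)$ as $w\to+\infty$. A positive superharmonic function dominates a multiple of the Green function away from the pole, and so is at least $c/w$ for large $w>0$. Hence $d_m$ vanishes, and $(ii)$ holds.

Assume $(iii)$. For a summand of size $r$ with spectrum $E$, the function $L_r$ is harmonic off $E$ and satisfies $0\le L_r\le r\,\fm_E$. It is therefore a multiple of $\fm_E$, and equals $r\,\fm_E$ by \eqref{2.8}. Adding over the summands at a real point below $E_m$ gives $(ii)$.

It remains to deduce $(iii)$ from $d_m\equiv0$. Suppose that $d_k\equiv0$ and $E_k\ne E_1$. Let $i<k$ be the largest index with $E_i\ne E_k$. By homogeneity, $E_k\backslash E_i$ has positive measure. At a.e.\ point of this set, $\gamma_j=\fm_{E_j}=0$ for $i<j\le k$, so that $d_i=d_k=0$ there. Lemma~\ref{l2.4} gives $d_i\equiv0$.

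Repeating this step, we reach $d_k\equiv0$ for the largest $k$ with $E_k=E_1$. Since $\gamma_1\le\fm_{E_1}$, it follows that $\gamma_1=\dots=\gamma_k=\fm_{E_1}$.

Fix a real $z_0<\min E_m$. Some irreducible summand of $Q$, of size $r$ say, has top exponent $\fm_{E_1}(z_0)$ at $z_0$. All its exponents vanish a.e.\ on $E_1$. By Theorem~\ref{t3.1}, this summand has spectrum $E_1$ and uniform multiplicity, and its first $r$ exponents equal $\fm_{E_1}$. We have $r\le k$, because for $k<m$ there are points of $E_{k+1}\backslash E_1$ at which $\gamma_{k+1}=0<\fm_{E_1}$.

On $\bbR$, the nonnegative exponents of the complementary summand are $\gamma_{r+1},\dots,\gamma_m$. So it satisfies the hypotheses and $(ii)$ for the sets $E_{r+1},\dots,E_m$. Induction on $m$ proves $(iii)$, with summands that all satisfy the hypotheses of Theorem~\ref{t3.1}.
\end{proof}

For half-lines we obtain Borg's theorem with several thresholds.

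\begin{corollary}\lb{c5.2}
Assume Hypothesis~\ref{h2.1}, and let $c_1,\dots,c_m\in\bbR$. Suppose that the absolutely continuous part of $H$ has multiplicity at least $2\,\#\{j\mid c_j\le\lambda\}$ at a.e.\ $\lambda$. Then $\langle\tr Q\rangle\le c_1+\dots+c_m$. Equality holds if and only if $Q$ is a constant matrix with eigenvalues $c_1,\dots,c_m$.
\end{corollary}
\begin{proof}
For $E=[c,\infty)$ one has $\Theta_E=(c-z)^{1/2}$ and $a(E)=c$. In the case of equality, the irreducible summands in Theorem~\ref{t5.1} have every rational period, by Theorem~\ref{t3.1}. So they are constant scalars, determined by their spectra. The converse is clear.
\end{proof}

For $c_1=\dots=c_m$, this recovers the matrix Borg theorem of \cite{CGHL00}, \cite{De95} for bounded ergodic potentials.

The next two lemmas connect Sections~\ref{s3} and \ref{s4}.

\begin{lemma}\lb{l5.3}
Assume Hypothesis~\ref{h4.1} and suppose that $Q_0$ has no crossing. Then $E=\{z\in\bbC\mid\gamma_1(z)=0\}$ is admissible, $\gamma_1=\fm_E$, and $e^{\omega\Theta_E}$ is a single-valued multiplier on $\bbC\backslash E$.
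\end{lemma}
\begin{proof}
The set $E$ is a closed subset of $\sigma(H_0)$. For $z=-\kappa^2$ with $\kappa$ large, the multipliers are the eigenvalues of $\psi_\mp(z,\omega)$. So they have the form
\begin{equation}
e^{\pm\omega\kappa}(1+o(1)),\quad\kappa\to\infty. \lb{5.2}
\end{equation}
Suppose that two branches have a constant unimodular quotient $\alpha$. The resultant of the polynomials $\det(\Phi(z)-\rho)$ and $\det(\Phi(z)-\alpha\rho)$ in $\rho$ is entire in $z$, and so vanishes identically. Thus $\alpha$ is a quotient of multipliers at every $z$, and \eqref{5.2} forces $\alpha=1$.

Since there is no crossing, it follows that outside $E$ and a discrete set there is exactly one multiplier $\rho(z)$ of maximal modulus, disregarding multiplicity. It extends holomorphically to $\bbC\backslash E$, and $|\rho|=e^{\omega\gamma_1}$. Hence $\gamma_1$ is harmonic off $E$.

The function $\gamma_1(z)-\gamma_1(\bar z)$ is harmonic in the upper half-plane, vanishes on $\bbR$, and is $O(1+|z|^{1/2})$. So it is zero. Then $\overline{\rho(\bar z)}/\rho(z)$ is constant, and equals $1$ by \eqref{5.2}.

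Put $\Delta=(\rho+\rho^{-1})/2$. Its imaginary part tends to zero at every real point, since $\rho$ is real on $\bbR\backslash E$ and $|\rho|\to1$ at $E$. By reflection, $\Delta$ extends to a real entire function, and
\begin{equation}
E=\{\lambda\in\bbR\mid|\Delta(\lambda)|\le1\}. \lb{5.3}
\end{equation}
Now $\Delta(k^2)$ is an eigenvalue of $(\Phi(k^2)+\Phi(k^2)^{-1})/2$. After conjugation by $\diag(kI_m,I_m)$, the usual Volterra estimate shows that this matrix is $\cos(\omega k)I_{2m}+O(|k|^{-1}e^{\omega|\Im(k)|})$. Therefore
\[
\Delta(k^2)=\cos(\omega k)+O\big(|k|^{-1}e^{\omega|\Im(k)|}\big).
\]
For large $n$, Rouch\'e's theorem gives exactly two zeros of $\Delta(k^2)^2-1$ in the disk $|\omega k-\pi n|<\pi/4$. Also $|\Delta(k^2)|<1$ for large real $k$ outside these disks. So each such disk accounts for at most one gap of $E$, of length $O(n)$, and the adjacent bands have length at least $cn$.

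By \eqref{5.3}, $E$ has only finitely many other components. None of them is a point, since an isolated point of $E$ would be a removable singularity and a strict minimum of the harmonic function $\gamma_1$. Hence $E$ is homogeneous. By \eqref{5.2}, $E$ is admissible, $\fm_E=\gamma_1$, and $e^{\omega\Theta_E}=\rho$.
\end{proof}

\begin{lemma}\lb{l5.4}
Assume Hypothesis~\ref{h4.1}. Then $Q_0$ is nested if and only if it has no crossing. In this case the irreducible summands of $Q_0$ have uniform multiplicity and nested spectra. Each of these spectra $E$ is admissible, with $e^{\omega\Theta_E}$ single-valued.
\end{lemma}
\begin{proof}
Suppose that $Q_0$ has no crossing. Then neither has any irreducible summand. By Lemma~\ref{l5.3} and Theorem~\ref{t3.1}, each summand has uniform multiplicity and an admissible spectrum $E$, and $e^{\omega\Theta_E}$ is a single-valued multiplier.

Let $E,\tilde E$ be two of these spectra. If $\fm_E=\fm_{\tilde E}$ at a point of the upper half-plane, the quotient of the two multipliers is constant, and so $E=\tilde E$. Otherwise $\fm_E-\fm_{\tilde E}$ has a fixed sign there. By continuity, one of the zero sets $E,\tilde E$ then contains the other. Thus $Q_0$ is nested.

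Conversely, let $Q_0$ be as in \eqref{1.2}. Consider a summand of size $r$. Its spectrum $E$ is a union of nondegenerate intervals, so its exponents vanish everywhere on $E$ by continuity. The function $L_r/r$ is positive and harmonic off $E$. By \eqref{2.8} and the argument for \eqref{2.9}, it is at least $p-C$. The maximum principle gives $\gamma_1\le L_r/r$. Hence $\gamma_1=\dots=\gamma_r$, and all multipliers of this summand outside the closed unit disk have modulus $e^{\omega\gamma_1}$.

Let a second summand have spectrum $\tilde E\supseteq E$ and top exponent $\tilde\gamma_1$. Then $\tilde\gamma_1-\gamma_1$ is subharmonic and bounded above on $\bbC\backslash E$, and vanishes on $E$. So it is either negative throughout $\bbC\backslash E$ or identically zero.

Every branch of multipliers of $Q_0$ is a branch for one of the summands. It follows that two branches with the same modulus greater than $1$ at a point have the same modulus near that point. Their quotient is then constant. Moduli less than $1$ are covered by the symmetry of the multipliers.
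\end{proof}

We can now prove the alternative described in the introduction.

\begin{theorem}\lb{t5.5}
Assume Hypothesis~\ref{h4.1}. \\
{\rm(I)} Suppose that $Q_0$ is nested. Let $Q$ be an ergodic potential with the same absolutely continuous multiplicity function and the same mean trace as $Q_0$; in particular, $Q$ may be any ergodic potential isospectral to $Q_0$. Then almost surely $Q$ has period $\omega$ and is nested. \\
{\rm(II)} Suppose that $Q_0$ is not nested. Then all conclusions of Theorem~\ref{t4.3} hold. In particular, there are ergodic potentials of infinite entropy which are isospectral to $Q_0$, and whose operators are unitarily equivalent to $H_0$.

Consequently, every ergodic potential isospectral to $Q_0$ is periodic if and only if $Q_0$ is nested.
\end{theorem}
\begin{proof}
(I) An isospectral potential has the multiplicity function and the mean trace of $Q_0$, by Theorem~\ref{t2.2} and \eqref{2.8}. Let $E_1\subseteq\dots\subseteq E_m$ be the spectra of the irreducible summands of $Q_0$, repeated according to size. By Lemma~\ref{l5.4}, they are admissible and each $e^{\omega\Theta_{E_j}}$ is single-valued. Theorem~\ref{t5.1}, applied to $Q_0$, gives $\langle\tr Q_0\rangle=\sum_ja(E_j)$.

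So $Q$ satisfies condition $(i)$ of Theorem~\ref{t5.1}. By the proof of that theorem, $Q$ is an orthogonal sum of irreducible potentials, each satisfying the hypotheses of Theorem~\ref{t3.1} for one of the sets $E_j$. By Theorem~\ref{t3.1}, each summand has period $\omega$.

(II) By Lemma~\ref{l5.4}, $Q_0$ has a crossing, so Theorem~\ref{t4.3} applies. For infinite entropy, take the $s_n$ independent and uniform on $[-1,1]$.
\end{proof}

\begin{corollary}\lb{c5.6}
Case {\rm(II)} holds whenever $Q_0$ is irreducible and $\int_0^\omega dx\,Q_0(x)$ is not a multiple of $I_m$. For $m\ge2$, these potentials form an open dense subset of the Hermitian $\omega$-periodic potentials in the $L^\infty$ norm.
\end{corollary}
\begin{proof}
If $Q_0$ is irreducible and nested, then $\psi_-(z,\omega)$ is a multiple of $I_m$, by Lemmas~\ref{l5.3}, \ref{l5.4} and \eqref{3.2}. On the other hand, $V$ in \eqref{2.7} is periodic, and so
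\[
e^{-\omega\kappa}\psi_-(-\kappa^2,\omega)=I_m+\f1{2\kappa}\int_0^\omega dx\,Q_0(x)+O(\kappa^{-2}).
\]
This proves the first assertion. Irreducibility means that finitely many integrals of $Q_0$ over intervals generate the full matrix algebra, which is an open condition. It is a dense condition, since a generic pair of Hermitian matrices generates that algebra. For $m\ge2$, the condition on the mean is also open and dense.
\end{proof}

\begin{remark}\lb{r5.7}
The rigidity in Corollary~\ref{c5.2} requires the condition on the trace. Let $c_1<e<c_2$, and let $q$ be the periodic one-gap potential with spectrum $[c_1,e]\cup[c_2,\infty)$. This gives an example with overlapping bands, of the kind mentioned in \cite{CGHL00}. The operator with potential $\diag(q,e)$ is unitarily equivalent to the one with potential $\diag(c_1,c_2)$. Yet the first potential falls under (II), and the second under (I).
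\end{remark}

Two questions remain open. The potentials $Q_s$ are Hermitian, but need not be real when $Q_0$ is real, and we have not determined the corresponding alternative within the real symmetric class. Also, in case (II) we do not claim that the families of Theorem~\ref{t4.3} exhaust the isospectral set.

\begin{thebibliography}{99}

\bibitem{Av15} A.~Avila, \emph{On the Kotani--Last and Schr\"odinger conjectures}, J. Amer. Math. Soc. \textbf{28} (2015), 579--616.

\bibitem{BGMS03} E.~D.~Belokolos, F.~Gesztesy, K.~A.~Makarov, and L.~A.~Sakhnovich, \emph{Matrix-valued generalizations of the theorems of Borg and Hochstadt}, in Evolution Equations, Dekker, New York, 2003, pp.~1--34.

\bibitem{Be80} M.~Benedicks, \emph{Positive harmonic functions vanishing on the boundary of certain domains in $\bbR^n$}, Ark. Mat. \textbf{18} (1980), 53--72.

\bibitem{Bo46} G.~Borg, \emph{Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math. \textbf{78} (1946), 1--96.

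\bibitem{Ca00} R.~Carlson, \emph{Compactness of Floquet isospectral sets for the matrix Hill's equation}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2933--2941.

\bibitem{CK06} D.~Chelkak and E.~Korotyaev, \emph{Spectral estimates for Schr\"odinger operators with periodic matrix potentials on the real line}, Int. Math. Res. Not. (2006); arXiv:math/0508568.

\bibitem{CGHL00} S.~Clark, F.~Gesztesy, H.~Holden, and B.~M.~Levitan, \emph{Borg-type theorems for matrix-valued Schr\"odinger operators}, J. Differential Equations \textbf{167} (2000), 181--210.

\bibitem{CS83} W.~Craig and B.~Simon, \emph{Subharmonicity of the Lyaponov index}, Duke Math. J. \textbf{50} (1983), 551--560.

\bibitem{DY16} D.~Damanik and P.~Yuditskii, \emph{Counterexamples to the Kotani--Last conjecture for continuum Schr\"odinger operators via character-automorphic Hardy spaces}, Adv. Math. \textbf{293} (2016), 738--781.

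\bibitem{DS83} P.~Deift and B.~Simon, \emph{Almost periodic Schr\"odinger operators III. The absolutely continuous spectrum in one dimension}, Commun. Math. Phys. \textbf{90} (1983), 389--411.

\bibitem{LG61} K.~de~Leeuw and I.~Glicksberg, \emph{Applications of almost periodic compactifications}, Acta Math. \textbf{105} (1961), 63--97.

\bibitem{De95} B.~Despr\'es, \emph{The Borg theorem for the vectorial Hill's equation}, Inverse Problems \textbf{11} (1995), 97--121.

\bibitem{DZZ16} S.~Dyachenko, D.~Zakharov, and V.~Zakharov, \emph{Primitive potentials and bounded solutions of the KdV equation}, Physica D \textbf{333} (2016), 148--156.

\bibitem{EL25} B.~Eichinger and M.~Luki\'c, \emph{Stahl--Totik regularity for continuum Schr\"odinger operators}, Anal. PDE \textbf{18} (2025).

\bibitem{EFM90} N.~Ercolani, M.~G.~Forest, and D.~W.~McLaughlin, \emph{Geometry of the modulational instability III. Homoclinic orbits for the periodic sine-Gordon equation}, Physica D \textbf{43} (1990), 349--384.

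\bibitem{GS03} F.~Gesztesy and L.~A.~Sakhnovich, \emph{A class of matrix-valued Schr\"odinger operators with prescribed finite-band spectra}, Oper. Theory Adv. Appl. \textbf{143} (2003), 213--253.

\bibitem{GT96} F.~Gesztesy and G.~Teschl, \emph{On the double commutation method}, Proc. Amer. Math. Soc. \textbf{124} (1996), 1831--1840.

\bibitem{KK09} E.~Korotyaev and A.~Kutsenko, \emph{Borg-type uniqueness theorems for periodic Jacobi operators with matrix-valued coefficients}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1989--1996.

\bibitem{Ko84} S.~Kotani, \emph{Ljapunov indices determine absolutely continuous spectra of stationary random one-dimensional Schr\"odinger operators}, in Stochastic Analysis, North-Holland, Amsterdam, 1984, pp.~225--247.

\bibitem{KS88} S.~Kotani and B.~Simon, \emph{Stochastic Schr\"odinger operators and Jacobi matrices on the strip}, Commun. Math. Phys. \textbf{119} (1988), 403--429.

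\bibitem{Nu52} K.~Numakura, \emph{On bicompact semigroups}, Math. J. Okayama Univ. \textbf{1} (1952), 99--108.

\bibitem{Ra95} T.~Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, Cambridge, 1995.

\bibitem{Ry22} A.~Rybkin, \emph{A continuous analog of the binary Darboux transformation for the Korteweg--de Vries equation}, arXiv:2208.00572.

\bibitem{Sa10} A.~L.~Sakhnovich, \emph{On the GBDT version of the B\"acklund--Darboux transformation and its applications to linear and nonlinear equations and Weyl theory}, Math. Model. Nat. Phenom. \textbf{5} (2010), no.~4, 340--389.

\bibitem{SY95} M.~Sodin and P.~Yuditskii, \emph{Almost periodic Sturm--Liouville operators with Cantor homogeneous spectrum}, Comment. Math. Helv. \textbf{70} (1995), 639--658.

\bibitem{SY97} M.~Sodin and P.~Yuditskii, \emph{Almost periodic Jacobi matrices with homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of character-automorphic functions}, J. Geom. Anal. \textbf{7} (1997), 387--435.

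\bibitem{VY14} A.~Volberg and P.~Yuditskii, \emph{Kotani--Last problem and Hardy spaces on surfaces of Widom type}, Invent. Math. \textbf{197} (2014), 683--740.

\bibitem{Yu11} P.~Yuditskii, \emph{On the direct Cauchy theorem in Widom domains: positive and negative examples}, Comput. Methods Funct. Theory \textbf{11} (2011), 395--414.

\end{thebibliography}
\end{document}
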